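\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\numberwithin{equation}{subsection}

\newcommand{\bk}{\overline{k}}
\newcommand{\bK}{\overline{K}}
\newcommand{\bs}{\overline{s}}
\newcommand{\by}{\overline{y}}
\newcommand{\bta}{\overline{\eta}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\rk}{\mathrm{rk}}

\title[The product formula in higher dimensions]{A short proof of the product formula for $\varepsilon$-factors in higher dimensions}
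\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Guignard's theorem that the determinant of the cohomology of an $\ell$-adic complex on a proper scheme over a perfect field of characteristic $p \neq \ell$ is a product of local terms. We construct a local endofunctor of the constructible derived category which preserves the rank and the determinant of cohomology, and whose values have finite support. The proof rests on general properties of nearby cycles. It does not use the product formula for curves, class field theory or Gabber-Katz extensions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{} Fix two distinct primes $p$ and $\ell$, and let $\Lambda$ stand for $\overline{\mathbb{F}}_{\ell}$ or $\overline{\mathbb{Q}}_{\ell}$. Consider a perfect field $k$ of characteristic $p$, with algebraic closure $\bk$ and Galois group $G_k$. A complex $\F$ in $D^b_c(X,\Lambda)$ on a proper $k$-scheme $X$ gives rise to an integer and to a character of $G_k$,
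$$
\chi(X,\F) = \rk\, R\Gamma(X_{\bk},\F), \qquad \varepsilon_{\bk}(X,\F) = \det R\Gamma(X_{\bk},\F)^{-1}.
$$
One would like to compute them from the restrictions of $\F$ to the henselizations $X_{(x)}$ of $X$ at its closed points.

For a smooth curve over a finite field, Laumon's product formula \cite{La87} expresses $\varepsilon_{\bk}(X,\F)$ through the local constants of Langlands and Deligne. Yasuda \cite{Ya} and Guignard \cite{Gu1} extended it to perfect fields. For smooth projective varieties over finite fields, Umezaki, Yang and Zhao \cite{UYZ} proved a twist formula, and Takeuchi \cite{Ta} proved a product formula modulo roots of unity. Guignard obtained an exact formula for all proper schemes. His idea was to replace local constants by exact functors, which can be iterated. The purpose of this paper is to give a simpler proof of his result, which reads as follows.

\begin{teo}[\cite{Gu2}, Th. 1.2]\label{main} Let $X$ be a proper scheme over the perfect field $k$, and let $|X|$ be its set of closed points. One can attach to each $x \in |X|$ a triangulated functor
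$$
E(X_{(x)},-) : D^b_c(X_{(x)},\Lambda) \rightarrow D^b_c(x,\Lambda)
$$
in such a way that the following properties hold.
\begin{enumerate}
\item Given $\F$ in $D^b_c(X,\Lambda)$, only finitely many of the $E(X_{(x)},\F_{|X_{(x)}})$ are nonzero.
\item Let $\mathrm{sp} : X_{(x)} \rightarrow x$ be the specialization morphism. There is an isomorphism
$$
E(X_{(x)},\F \otimes \mathrm{sp}^{-1}\G) \simeq E(X_{(x)},\F) \otimes \G,
$$
functorial in $\F \in D^b_c(X_{(x)},\Lambda)$ and in $\G \in D^b_c(x,\Lambda)$.
\item Put $G_x = \Gal(\bk/k(x))$. Given $\F$ in $D^b_c(X,\Lambda)$, the complex
$$
\bigoplus_{x \in |X|} \Ind_{G_x}^{G_k} E(X_{(x)},\F_{|X_{(x)}})
$$
has determinant $\varepsilon_{\bk}(X,\F)$ and rank $-\chi(X,\F)$.
\end{enumerate}
\end{teo}

\subsection{} The proof in \cite{Gu2} starts from the product formula for curves of \cite{Gu1}, which depends on geometric class field theory, on a twisted form of Brauer induction and on stationary phase. It then turns the local factors into functors by means of Gabber-Katz extensions and of a formalism of ``contractions''. It concludes by Chow's lemma and by an induction along pencils. We need none of these steps. We work on $X$ itself and prove the following more precise statement, in which the field need not be perfect.

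\begin{teo}\label{endo} Let $X$ be a proper scheme over a field $k$ of characteristic $p$. There are triangulated endofunctors $T$ of $D^b_c(Y,\Lambda)$, for $Y = X$ and for $Y = X_{(x)}$ with $x \in |X|$, such that:
\begin{enumerate}
\item $T$ commutes with restriction from $X$ to $X_{(x)}$;
\item $T(\F \otimes \G) \simeq T(\F) \otimes \G$ for lisse $\G$, functorially in $\F$ and $\G$;
\item for $\F$ in $D^b_c(X,\Lambda)$, the complexes $R\Gamma(X_{\bk},T(\F))$ and $R\Gamma(X_{\bk},\F)$ have the same rank and the same determinant;
\item for $\F$ in $D^b_c(X,\Lambda)$, the support of $T(\F)$ is a finite set of closed points.
\end{enumerate}
\end{teo}

The functor $E(X_{(x)},-)$ will be the fibre of $T[1]$ at $x$. Like the functors of \cite{Gu2}, it depends on choices. We do not compare it with those functors or with the classical local constants, and Theorem \ref{main} asserts no such comparison.

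\subsection{} To construct $T$, we take a function $f$ on an open subset of $X$ and two indeterminates $u,t$. We twist $\F$ by the Artin-Schreier sheaf of $t/(f-u)$, add three correction terms, and take nearby cycles at $t = \infty$ and then at $u = \infty$. At each of these two stages we restrict the monodromy along a suitable section of the Galois group, so that the output is an ordinary complex on $X$. This operation preserves the rank and the determinant of cohomology, and its output vanishes at all points where $f$ is transcendental over $k$. We perform it once for each coordinate function of a finite affine cover.

Several ideas come from earlier work. The iteration of functors is Guignard's. The comparison of the determinant of a Fourier transform at $0$ and at $\infty$, used in Proposition \ref{det}, is Laumon's method (\cite{La87}, \S 3). Laumon also evaluates determinants along a section with values in the abelianized local Galois group, supplied by class field theory; we use a section with values in the Galois group itself. For the constant sheaf on the affine line, Proposition \ref{vanish} (2) is the generic case of the local acyclicity theorem of Katz and Laumon (\cite{La87}, 1.3.1.2). Finally, the study of nearby cycles above the generic point of each coordinate, through a pro-$p$ group, is modelled on Deligne's proof of their constructibility (\cite{De}, \S 3).

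\subsection{} Section \ref{prelim} lists the results that we quote and constructs the Galois section. Section \ref{nearby} defines nearby cycles along this section. Section \ref{twists} contains the two computations with Artin-Schreier sheaves, and Section \ref{proof} proves Theorems \ref{endo} and \ref{main}.

\subsection{Conventions and notation}\label{conv} From now on $k$ is any field of characteristic $p$. A bar over a field denotes a separable closure, and $G_k = \Gal(\bk/k)$. We fix a nontrivial character of $\mathbb{F}_p$ with values in $\overline{\mathbb{Z}}_{\ell}^{\times}$, and $\Lc\{f\}$ is the resulting Artin-Schreier sheaf of a function $f$. Tensor products are derived, and inverse images along projections are omitted from the notation. A complex is \emph{lisse} if its cohomology sheaves are.

We regard objects of $D^b_c(\Spec(k),\Lambda)$ as complexes of representations of $G_k$. We write $V \sim V'$ if $V$ and $V'$ have the same rank and the same determinant. A distinguished triangle $V' \rightarrow V \rightarrow V''$ gives $V \sim V' \oplus V''$.

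By \emph{finite coefficients} we mean a finite quotient of the ring of integers of a finite extension of $\mathbb{Q}_{\ell}(\mu_p)$. For noetherian $Y$, the category $D^b_c(Y,\Lambda)$ is obtained from the categories of constructible complexes of finite Tor-dimension with finite coefficients by the usual limit procedures, cf. (\cite{BS}, \S 6.8) and \cite{HRS}. As is customary, functors are constructed with finite coefficients and then passed to the limit.

\section{Preliminaries}\label{prelim}

\subsection{}\label{facts} We freely use proper base change, the projection formula and the constructibility of $Rf_!$. We also use that $R\Gamma_c(\A^1_{\bk},\Lc\{az\})$, where $z$ is the coordinate and $a \in \bk$, is zero for $a \neq 0$ and is $\Lambda(-1)[-2]$ for $a = 0$. Besides these, we quote the following three results.
\begin{itemize}
\item[(a)] For a scheme of finite type over a henselian trait on which $\ell$ is invertible, the nearby cycles functor $R\Psi$ with finite coefficients preserves constructibility (\cite{De}, 3.2). Its cohomological dimension is at most the dimension of the generic fibre (\cite{SGA7}, I 4.2).
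\item[(b)] A scheme $Y$ of finite type over a field $\kappa$ of characteristic $p$ is universally locally acyclic over $\kappa$ relative to any constructible complex $\F$ (\cite{De}, 2.16). In particular, for any henselian trait $S$ over $\kappa$, the inverse image of $\F$ on $Y \times_{\kappa} S$ has no vanishing cycles.
\item[(c)] The group $G_k$ has $p$-cohomological dimension at most $1$. Hence every extension of profinite groups with quotient $G_k$ and pro-$p$ kernel splits (\cite{Se}, II \S 2.2 and I \S 3.4).
\end{itemize}

\subsection{}\label{setup} Let $t$ be the coordinate of $\PP^1_k$, let $S$ be the henselization of $\PP^1_k$ at $\infty$, and let $K$ be its function field. We take $\overline{k(t)} = \bK$, so that $G_K \subset G_{k(t)}$. If a character $\lambda$ of $G_{k(t)}$ is unramified at $t = 0$, the decomposition group at this point acts through a character of $G_k$, which we denote by $\lambda_0$.

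\begin{lem}\label{section} The projection $G_K \rightarrow G_k$ has a continuous homomorphic section $\sigma_k$ such that $\lambda \circ \sigma_k = \lambda_0$ for every continuous character $\lambda : G_{k(t)} \rightarrow \Lambda^{\times}$ unramified at all closed points of $\A^1_k$.
\end{lem}

Let $\Pi$ be the quotient of $\pi_1(\A^1_k)$ by the closed commutator subgroup of $\pi_1(\A^1_{\bk})$. It is an extension of $G_k$ by $\pi_1(\A^1_{\bk})^{\mathrm{ab}}$, and the point $0$ defines a section $s_0 : G_k \rightarrow \Pi$. Any $\lambda$ as in the statement factors through $\Pi$, and $\lambda_0 = \lambda \circ s_0$. So it suffices to lift $s_0$ to $G_K$.

Let $H \subset G_K$ be the stabilizer of a compatible system of roots $t^{1/n}$, for $n$ prime to $p$. It is an extension of $G_k$ by the wild inertia group $P$, which is a pro-$p$ group. By the Riemann-Hurwitz formula, a connected finite \'etale cover of $\A^1_{\bk}$ which is tame at $\infty$ is trivial. Thus $P$ surjects onto $\pi_1(\A^1_{\bk})^{\mathrm{ab}}$. It follows that $H \rightarrow \Pi$ is surjective, and its kernel lies in $P$. By \ref{facts} (c), the pullback of this extension along $s_0$ splits, which gives the lift. \qed

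\section{Nearby cycles along a section}\label{nearby}

\subsection{}\label{def} We fix $\sigma_k$ as in Lemma \ref{section}, and we write $\sigma_k^*$ for the restriction of representations of $G_{k(t)}$ along it. Let $L \subset \bK$ be the fixed field of $\sigma_k(G_k)$. Since $\Gal(\bK/L) \rightarrow G_k$ is bijective, we have $L \otimes_k \bk = \bK$, and $1 \otimes g$ acts on this field as $\sigma_k(g)$.

For a $k$-scheme $Y$, consider the closed immersion $i : Y \rightarrow Y \times_k S$ at $\infty$ and the natural morphism $j : Y_L \rightarrow Y \times_k S$. For a complex $\N$ on $Y_{k(t)}$ with finite coefficients, we set
$$
\Psi_k(\N) = i^{-1} Rj_* (\N_{|Y_L}).
$$
This is a complex on $Y$. Base change to $\bk$ turns $S$ into the strict henselization $\Spec(R)$ of $\PP^1_k$ at $\infty$, and turns $L$ into $\bK$. Hence the inverse image of $\Psi_k(\N)$ on $Y_{\bk}$ is the usual complex $R\Psi(\N)$. In particular, if $\by$ is a geometric point of $Y_{\bk}$ and $\Spec(B)$ is the strict henselization of $Y \times_k \PP^1_k$ at $(\by,\infty)$, then
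\begin{equation}\label{stalk}
\Psi_k(\N)_{\by} = R\Gamma(\Spec(B \otimes_R \bK),\N).
\end{equation}

\subsection{}\label{loc} Let $X$ be a $k$-scheme of finite type. A \emph{localization} of $X$ is a noetherian $X$-scheme $Y$ which is the limit of a cofiltered system $(X_{\alpha})$ of \'etale $X$-schemes of finite type, with affine transition maps. Examples are the open subschemes of $X$, the henselizations $X_{(x)}$, and the generic fibre of a morphism from an open subscheme of $X$ to $\A^1_k$. If $Y$ is a localization of $X$, then $Y_{k(t)}$ is a localization of $X_{k(t)}$.

\begin{prop}\label{psi} For each localization $Y$ of $X$, the construction \ref{def} yields a triangulated functor $\Psi_k : D^b_c(Y_{k(t)},\Lambda) \rightarrow D^b_c(Y,\Lambda)$. Moreover:
\begin{enumerate}
\item $\Psi_k$ commutes with restriction from $X$ to $Y$;
\item for lisse $\G$ on $Y$, the natural map $\Psi_k(\N) \otimes \G \rightarrow \Psi_k(\N \otimes \G)$ is an isomorphism;
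\item if $X$ is proper, then $H^q(X_{\bk},\Psi_k(\N)) \simeq \sigma_k^* H^q(X_{\overline{k(t)}},\N)$ for all $q$ and all $\N$ in $D^b_c(X_{k(t)},\Lambda)$.
\end{enumerate}
\end{prop}

We begin with finite coefficients. By \eqref{stalk}, the functor $\Psi_k$ commutes with restriction from $X$, or from any $X_{\alpha}$, to $Y$. This gives (1). On $X_{\alpha}$, it preserves constructibility by \ref{facts} (a). Indeed, constructible sheaves are the noetherian ones (\cite{SGA4}, IX 2.9), so that constructibility can be tested after base change to $\bk$. Every constructible sheaf on $Y_{k(t)}$ comes from some $X_{\alpha,k(t)}$. Hence $\Psi_k$ also preserves constructibility on $Y$, and it has cohomological dimension at most $\dim X$. It therefore preserves finite Tor-dimension and commutes with change of coefficients, so that it extends to $\Lambda$.

The map in (2) is the projection formula map for $j$. By d\'evissage and passage to the limit, it is enough to treat a locally free sheaf $\G$ with finite coefficients, for which the assertion is clear \'etale locally. For (3), proper base change gives $G_k$-equivariant isomorphisms
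$$
H^q(X_{\bk},\Psi_k(\N)) \simeq H^q(X \times_k S \times_k \bk, Rj_*(\N_{|X_L})) \simeq H^q(X_{L \otimes_k \bk},\N),
$$
and $G_k$ acts on $L \otimes_k \bk = \overline{k(t)}$ through $\sigma_k$. \qed

\section{Artin-Schreier twists}\label{twists}

\subsection{} We first study supports. Let $Y$ be a $k$-scheme of finite type and let $h : Y \rightarrow \A^1_k = \Spec(k[z])$ be a function on $Y$. We denote by $h_{k(t)}$ its base change to $k(t)$.

\begin{prop}\label{vanish} Let $\N$ be in $D^b_c(Y_{k(t)},\Lambda)$. Then $\Psi_k(\N)$ vanishes on the generic fibre of $h$ in each of the following cases:
\begin{enumerate}
\item $\N$ vanishes on the generic fibre of $h_{k(t)}$;
\item $\N = \F \otimes \Lc\{th\}$ with $\F$ in $D^b_c(Y,\Lambda)$.
\end{enumerate}
\end{prop}

By truncation we may assume that $\N$, respectively $\F$, is a sheaf. After choosing a torsion-free lattice if $\Lambda = \overline{\mathbb{Q}}_{\ell}$, we may work with finite coefficients. Put $\kappa = k(z)$. Let $Y'$ be the generic fibre of $h$, a $\kappa$-scheme of finite type, and let $\by$ be a geometric point of $Y_{\bk}$ above $Y'$. The ring $B$ of \eqref{stalk} is also the strict local ring of $Y' \times_{\kappa} \PP^1_{\kappa}$ at $(\by,\infty)$. It is thus an algebra over the strict local ring $R'$ of $\PP^1_{\kappa}$ at $\infty$, and
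$$
B \otimes_R \bK = B \otimes_{R'} \Omega, \qquad \text{where } \Omega = R' \otimes_R \bK.
$$
Both $R$ and $R'$ are discrete valuation rings with uniformizer $t^{-1}$. So $\Omega$ is an algebra over $\mathrm{Frac}(R')$, which contains $k(z,t)$. Hence $\Spec(B \otimes_R \bK)$ maps to the generic fibre of $h_{k(t)}$, and this settles case (1).

For case (2), we claim that $\Omega$ is a field in which the equation $w^p - w = tz$ has no solution. Let $R_1$ be the valuation ring of a finite extension of $\mathrm{Frac}(R)$ in $\bK$. Let $\varpi$ be a uniformizer of $R_1$, and let $k_1$ be its residue field, which is purely inseparable over $\bk$. The ring $R_1' = R' \otimes_R R_1$ is finite and flat over $R'$. Its quotient by $\varpi$ is $\overline{\kappa} \otimes_{\bk} k_1$, which is a separable algebraic field extension of $k_1(z)$. Thus $R'_1$ is a discrete valuation ring with uniformizer $\varpi$. As $\Omega$ is the union of the fields $R_1'[1/\varpi]$, it is a field, separable algebraic over $\mathrm{Frac}(R')$.

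Suppose that $w^p - w = tz$ in some $R_1'[1/\varpi]$. Since $tz$ has a pole and $z$ is a unit, we can write $w = \varpi^{-n}v$ and $t = \varpi^{-pn}a$, with $n > 0$, with $v$ a unit of $R_1'$ and with $a$ a unit of $R_1$. Reduction modulo $\varpi$ gives $\overline{v}^{\,p} = \overline{a}z$. But $\overline{a}z$ is not a $p$-th power in $k_1(z)$, hence not in any separable algebraic extension of it. This proves the claim.

It follows that $\Lc\{tz\}$ defines a character $\theta$ of order $p$ of $J = \Gal(\overline{\Omega}/\Omega)$. By \ref{facts} (b), applied to $Y'$ and to the trait $\Spec(R')$, we have
$$
R\Gamma(\Spec(B \otimes_{R'} \overline{\Omega}),\F) = \F_{\by},
$$
with trivial action of $J$. The Hochschild-Serre spectral sequence then gives
$$
H^q(\Psi_k(\N)_{\by}) = H^q(J,\F_{\by} \otimes \theta).
$$
The group $J$ is closed in the inertia group of $R'$. So it has a normal pro-$p$ subgroup $P'$ with quotient of order prime to $p$, and $\theta$ is nontrivial on $P'$. Since $\zeta - 1$ is invertible in the coefficients for a primitive $p$-th root of unity $\zeta$, we have $(\F_{\by} \otimes \theta)^{P'} = 0$. The higher cohomology of $P'$ vanishes as well, because $\ell \neq p$. Hence the cohomology of $J$ vanishes. \qed

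\subsection{} We now turn to determinants. In the next statement $\PP^1_k$ has coordinate $z$, and $\C_{\infty}$ is the fibre of $\C$ at $z = \infty$, viewed as a complex of representations of $G_k$.

\begin{prop}\label{det} If $\C$ in $D^b_c(\PP^1_k,\Lambda)$ is lisse in a neighbourhood of $\infty$, then
$$
R\Gamma(\PP^1_{\bk},\C) \sim \sigma_k^* R\Gamma_c(\A^1_{\overline{k(t)}},\C \otimes \Lc\{tz\}) \oplus \C_{\infty} \oplus \C_{\infty}(-1).
$$
\end{prop}

Let $\overline{\Lc}$ be the extension by zero of $\Lc\{tz\}$ to $\PP^1_k \times_k \A^1_k$, where the second factor has coordinate $t$. Put $\M = R\pr_{2*}(\C \otimes \overline{\Lc})$. Its geometric generic fibre is
$$
\M_{\bta} = R\Gamma_c(\A^1_{\overline{k(t)}},\C \otimes \Lc\{tz\}).
$$
Let $s$ be a closed point of the $t$-line, and let $R\Phi$ be the vanishing cycles functor of $\pr_2$ at $s$. It commutes with tensor product by lisse complexes. On the locus $z \neq \infty$, the sheaf $\overline{\Lc}$ is lisse and $R\Phi(\C) = 0$ by \ref{facts} (b). So $R\Phi(\C \otimes \overline{\Lc})$ is supported at $z = \infty$. Since $\C$ is lisse there, the stalk at this point is $\C_{\infty} \otimes \Phi_s$, where $\Phi_s = R\Phi(\overline{\Lc})_{\infty}$ does not depend on $\C$. By proper base change, we obtain a distinguished triangle
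\begin{equation}\label{triangle}
\M_{\bs} \rightarrow \M_{\bta} \rightarrow \C_{\infty} \otimes \Phi_s \xrightarrow{[1]}
\end{equation}
of representations of the decomposition group at $s$.

To find $\Phi_s$, we take $\C = \Lambda$. Then $\M$ is supported at $t = 0$, with fibre $\Lambda(-1)[-2]$. So \eqref{triangle} gives $\Phi_s = 0$ for $s \neq 0$, and $\Phi_0 = \Lambda(-1)[-1]$.

For general $\C$, inertia therefore acts trivially on the outer terms of \eqref{triangle}. Hence the character $\lambda = \det \M_{\bta}$ is unramified at every closed point of $\A^1_k$. At $s = 0$, the triangle shows that
$$
\lambda_0 = \det \M_{\overline{0}} \cdot \det(\C_{\infty}(-1))^{-1}, \qquad \rk\, \M_{\bta} = \rk\, \M_{\overline{0}} - \rk\, \C_{\infty}.
$$
As $\lambda \circ \sigma_k = \lambda_0$ by Lemma \ref{section}, we get $\M_{\overline{0}} \sim \sigma_k^*\M_{\bta} \oplus \C_{\infty}(-1)$. Finally, $\M_{\overline{0}} = R\Gamma_c(\A^1_{\bk},\C)$, so that $R\Gamma(\PP^1_{\bk},\C) \sim \M_{\overline{0}} \oplus \C_{\infty}$. \qed

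\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{}\label{kernel} Let $X$ be a proper $k$-scheme, let $U$ be an open subscheme with closed complement $Z$, and let $f : U \rightarrow \A^1_k$ be a function. To obtain the lisseness required in Proposition \ref{det}, we place a pole at the generic value of $f$. Put $k' = k(u)$, with $u$ an indeterminate, and
$$
h = \frac{1}{f-u} : U_{k'} \rightarrow \PP^1_{k'}, \qquad W = h^{-1}(\A^1_{k'}), \qquad D = h^{-1}(\infty).
$$
On $X_{k'(t)}$ we consider the sheaf
$$
\Kc = \Lc\{th\}_W \oplus \Lambda_D \oplus \Lambda_D(-1) \oplus \Lambda_Z,
$$
where a subscript indicates extension by zero from the base change of the corresponding locally closed subscheme. For a localization $Y$ of $X$ and for $\F$ in $D^b_c(Y,\Lambda)$, we set
$$
T_f(\F) = \Psi_k \Psi_{k'} (\F \otimes \Kc).
$$
Here $\Psi_{k'}$ goes from $Y_{k'(t)}$ to $Y_{k'}$, and $\Psi_k$ goes from $Y_{k(u)}$ to $Y$, with $u$ in the role of the variable. By Proposition \ref{psi}, the functor $T_f$ is a triangulated endofunctor of $D^b_c(Y,\Lambda)$. It commutes with restriction from $X$ to $Y$, and it commutes functorially with tensor product by lisse complexes.

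\begin{prop}\label{step} Let $\F$ be in $D^b_c(X,\Lambda)$. Then:
\begin{enumerate}
\item $T_f(\F)$ vanishes on the generic fibre of $f$;
\item $R\Gamma(X_{\bk},T_f(\F)) \sim R\Gamma(X_{\bk},\F)$.
\end{enumerate}
\end{prop}

Put $\N = \Psi_{k'}(\F \otimes \Kc)$. Above $W$, the sheaf $\Kc$ is $\Lc\{th\}$. So Proposition \ref{vanish} (2), applied over $k'$, shows that $\N$ vanishes on the generic fibre of $h$. This is also the generic fibre of $f_{k'}$, since $h$ and $f_{k'}$ differ by an automorphism of $\PP^1_{k'}$. Assertion (1) now follows from Proposition \ref{vanish} (1), applied to $U$ and $f$ over $k$.

For (2), put $\C = Rh_!(\F_{|U_{k'}})$, and view $f$ as a morphism to $\PP^1_k$. Then $\C$ is the inverse image of $Rf_!(\F_{|U})$ under the morphism $\PP^1_{k'} \rightarrow \PP^1_k$ given by $z \mapsto u + z^{-1}$. This morphism sends $\infty$ to the generic point, so $\C$ is lisse in a neighbourhood of $\infty$. By base change and the projection formula,
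$$
R\Gamma(X_{\overline{k'(t)}},\F \otimes \Kc) \simeq R\Gamma_c(\A^1_{\overline{k'(t)}},\C \otimes \Lc\{tz\}) \oplus \C_{\infty} \oplus \C_{\infty}(-1) \oplus R\Gamma(Z_{\overline{k'}},\F),
$$
where $G_{k'(t)}$ acts on the last three terms through $G_{k'}$. We restrict along $\sigma_{k'}$. Propositions \ref{psi} (3) and \ref{det}, over $k'$, give
\begin{align*}
R\Gamma(X_{\overline{k'}},\N) &\sim R\Gamma(\PP^1_{\overline{k'}},\C) \oplus R\Gamma(Z_{\overline{k'}},\F) \\
&\simeq R\Gamma_c(U_{\overline{k'}},\F) \oplus R\Gamma(Z_{\overline{k'}},\F) \\
&\sim R\Gamma(X_{\overline{k'}},\F).
\end{align*}
The last complex is $R\Gamma(X_{\bk},\F)$, with $G_{k'}$ acting through $G_k$. Restricting along $\sigma_k$ and using Proposition \ref{psi} (3) once more, we obtain (2). \qed

\subsection{} We prove Theorem \ref{endo}. Cover $X$ by finitely many affine open subschemes, and choose finitely many generators of the $k$-algebra of functions on each. Let $f_1,\dots,f_n$ be the list of all these functions, each with its own domain, and let $Y_i$ be the generic fibre of $f_i$. A point of $X$ at which all the coordinates of an affine chart are algebraic over $k$ is closed. Hence every non-closed point of $X$ lies in some $Y_i$. We set
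$$
T = T_{f_n} \circ \dots \circ T_{f_1}.
$$
Properties (1), (2) and (3) of Theorem \ref{endo} hold for each factor, by \ref{kernel} and Proposition \ref{step} (2). So they hold for $T$.

Let $\F$ be in $D^b_c(X,\Lambda)$. By Proposition \ref{step} (1), the complex $T_{f_i} \cdots T_{f_1}(\F)$ vanishes on $Y_i$. The remaining factors commute with restriction to the localization $Y_i$, so $T(\F)$ vanishes on $Y_i$ too. The set of points where $T(\F)$ has nonzero stalk is therefore a constructible set consisting of closed points. Such a set is finite, which proves (4). \qed

\subsection{} We finally prove Theorem \ref{main}. For $x \in |X|$ and $\F$ in $D^b_c(X_{(x)},\Lambda)$, we set
$$
E(X_{(x)},\F) = T(\F)_{|x}[1].
$$
This is a triangulated functor to $D^b_c(x,\Lambda)$. Property \ref{main} (2) follows from \ref{endo} (2), since $\mathrm{sp}^{-1}\G$ is lisse and restricts to $\G$ on $x$.

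For $\F$ in $D^b_c(X,\Lambda)$, we have $E(X_{(x)},\F_{|X_{(x)}}) \simeq T(\F)_{|x}[1]$ by \ref{endo} (1). Thus \ref{endo} (4) gives \ref{main} (1), together with an isomorphism
$$
\bigoplus_{x \in |X|} \Ind_{G_x}^{G_k} E(X_{(x)},\F_{|X_{(x)}}) \simeq R\Gamma(X_{\bk},T(\F))[1].
$$
By \ref{endo} (3), the right hand side has rank $-\chi(X,\F)$ and determinant $\varepsilon_{\bk}(X,\F)$. This is \ref{main} (3). \qed

\begin{thebibliography}{SGA7}

\bibitem[BS15]{BS} B. Bhatt and P. Scholze, ``The pro-\'etale topology for schemes'', Ast\'erisque 369 (2015), pp. 99-201.

\bibitem[De77]{De} P. Deligne, ``Th\'eor\`emes de finitude en cohomologie $\ell$-adique'', in \emph{Cohomologie \'etale (SGA $4\frac{1}{2}$)}, Lecture Notes in Mathematics 569, Springer, 1977.

\bibitem[Gu19a]{Gu1} Q. Guignard, ``Geometric local epsilon factors'', arXiv:1902.06523.

\bibitem[Gu19b]{Gu2} Q. Guignard, ``Geometric local $\varepsilon$-factors in higher dimensions'', arXiv:1908.05888.

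\bibitem[HRS23]{HRS} T. Hemo, T. Richarz and J. Scholbach, ``Constructible sheaves on schemes'', Advances in Mathematics 429 (2023), arXiv:2305.18131.

\bibitem[La87]{La87} G. Laumon, ``Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil'', Publ. Math. IH\'ES 65 (1987), pp. 131-210.

\bibitem[Se94]{Se} J.-P. Serre, \emph{Cohomologie galoisienne}, fifth edition, Lecture Notes in Mathematics 5, Springer, 1994.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Mathematics 269, 270, 305, Springer, 1972-73.

\bibitem[SGA7]{SGA7} A. Grothendieck, P. Deligne and N. Katz, \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique}, Lecture Notes in Mathematics 288, 340, Springer, 1972-73.

\bibitem[Ta19]{Ta} D. Takeuchi, ``Characteristic epsilon cycles of $\ell$-adic sheaves on varieties'', arXiv:1911.02269.

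\bibitem[UYZ]{UYZ} N. Umezaki, E. Yang and Y. Zhao, ``Characteristic class and the $\varepsilon$-factor of an \'etale sheaf'', arXiv:1701.02841.

\bibitem[Ya07]{Ya} S. Yasuda, ``Local $\varepsilon_0$-characters in torsion rings'', J. Th\'eor. Nombres Bordeaux 19 (2007), pp. 763-797.

\end{thebibliography}

\end{document}
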